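\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Smooth classification of nondegenerate Nambu structures of Type 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zung proved that a smooth Nambu structure with a nondegenerate hyperbolic linear part of Type 1 is smoothly linearizable, provided that its signature is not $(2,*)$ or $(*,2)$. We remove this restriction and classify all such singularities up to smooth isomorphism, in every order and dimension. The complete invariant is a holonomy, formed by at most two germs of diffeomorphisms, and we determine which holonomies occur. In particular, the tensor is smoothly linearizable as soon as its foliation is topologically linearizable. We also answer a question of Zeiser on unimodular Nambu structures, and two questions of M\u{a}rcu\c{t} and Zeiser on Poisson structures with linear part $\mathfrak{sl}_2(\bbR)$, at the level of germs.
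\end{abstract}

\maketitle

\section{Introduction}

Nambu structures \cite{Nambu,Takhtajan} are multi-vector fields which describe singular foliations with a volume form along the leaves; see \cite[Chapter 6]{DZbook}. As in \cite{Zung}, a $q$-vector field $\Pi$ on an $n$-manifold is called a Nambu structure if it can be written as $\partial_{x_1}\wedge\dots\wedge\partial_{x_q}$ near each point where it is nonzero. For $q=2$ these are the Poisson structures of rank at most 2. Throughout the paper, smooth means $C^\infty$, and structures and isomorphisms are germs at a zero $O$ of $\Pi$.

Let $q\ge2$, $N=q+1=k+l$ and $m=n-N\geq 0$. We use coordinates $x=(u,v)\in\bbR^k\times\bbR^l$ and $y\in\bbR^m$. The linear part of $\Pi$ is {\bf nondegenerate of Type 1}, with signature $(k,l)$, if in suitable coordinates it equals
\begin{equation}
\Pi_0=i_{dQ}(\partial_{x_1}\wedge\dots\wedge\partial_{x_N}),\qquad Q=\tfrac12(|u|^2-|v|^2).
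\end{equation}
We then call $\Pi$ {\bf elliptic} if $kl=0$ and {\bf hyperbolic} otherwise. The signature is an unordered pair. If it contains the number 2, we always take $k=2$. Put
$$\Sigma=\{x=0\},\qquad C=\{Q=0\},\qquad F=(Q,y):\bbR^n\to B=\bbR\times\bbR^m,$$
and denote the points of $B$ by $b=(c,y)$. Here is what is known about smooth structures with linear part $\Pi_0$.

1) There are coordinates in which $\Pi-\Pi_0$ is flat along $\Sigma$ (Dufour and Zung \cite{DZ}, \cite[Section 1]{Zung}). In such coordinates we call $\Pi$ {\bf prepared}.

2) Elliptic structures are smoothly linearizable \cite{DZ,DZbook}. So are hyperbolic ones with $k,l\ne2$, by the main theorem of \cite{Zung}.

3) For $k=2$ there are non-linearizable examples with spiralling leaves, due to Moussu \cite{Moussu76}, Weinstein \cite{Weinstein}, and Dufour and Zung \cite{DZ}.

4) When $n-q=1$, Moussu \cite[Theorem C]{Moussu76} linearized the foliation under the assumption that it has no holonomy. In the same codimension, Zeiser \cite{Zeiser} linearized the tensor when it is {\bf unimodular}, i.e.\ when $d(i_\Pi\mu)=0$ for some volume form $\mu$.

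5) For $(n,k,l)=(3,2,1)$, the tensor $\Pi_0$ is the linear Poisson structure of $\mathfrak{sl}_2(\bbR)$. M\u{a}rcu\c{t} and Zeiser \cite{MZ} computed its Poisson cohomology, hence its infinitesimal deformations, and asked for the nonlinear classification.

We give the classification in all hyperbolic cases. Let $\cH_\pm$ be the group of germs of diffeomorphisms of $(B,0)$ which are the identity on $\{\pm c\le0\}$. Let $\cG$ be the group of germs of diffeomorphisms $\phi$ of $(B,0)$ such that $c\circ\phi-c$ is flat along $\{c=0\}$.

\begin{define}
Let $\Pi$ be prepared and hyperbolic. If $k=2$, its leaves cut the slice $\{v=0\}$ in curves which turn around $\Sigma$. Let $h_+$ be their first return map, in the direction of increasing $\arg u$, to $\{v=0,\ u_2=0,\ u_1>0\}$. We identify this half-space with $\{c>0\}$ by $F$, and extend $h_+$ by the identity. If $k\neq2$, put $h_+=\id$. Define $h_-$ in the same way, exchanging $(u,k,c)$ and $(v,l,-c)$. The pair $h=(h_+,h_-)$ is the {\bf holonomy} of $\Pi$.
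\end{define}

We will see that $h$ is {\bf admissible}, which means that $h_\pm\in\cH_\pm$, that $h_+=\id$ unless $k=2$, and that $h_-=\id$ unless $l=2$. With $\iota(c,y)=(-c,y)$, put
$$J(h_+,h_-)=\begin{cases}(\iota h_-\iota,\ \iota h_+^{-1}\iota)&\text{if }k=l=2,\\ (h_+^{-1},\ \id)&\text{otherwise.}\end{cases}$$
Note that $J^4$ is the identity.

\begin{thm}\label{thm:main}
Fix $k,l\ge1$ with $k+l\ge3$, and $m\ge0$.

a) Every admissible pair is the holonomy of a prepared Nambu structure.

b) Two prepared Nambu structures with holonomies $h$ and $h'$ are smoothly isomorphic if and only if $h'=\phi\,J^j(h)\,\phi^{-1}$ for some $\phi\in\cG$ and some integer $j$.
\end{thm}

Here $\phi$ conjugates both members of the pair. If $k,l\neq2$, there is only one admissible pair, and we recover the theorem of \cite{Zung}. In general we obtain the following criterion.

\begin{thm}\label{thm:lin}
For a prepared hyperbolic Nambu structure $\Pi$, the following are equivalent:

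i) $\Pi$ is smoothly linearizable;

ii) $h_+=h_-=\id$;

iii) the singular foliation of $\Pi$ is homeomorphic to that of $\Pi_0$;

iv) $\Pi$ has $n-q$ smooth first integrals whose differentials are independent outside $\Sigma$.
\end{thm}

The integrable forms $i_\Pi\mu$ are naturally classified up to a nonvanishing factor. This leads to a coarser equivalence.

\begin{thm}\label{thm:forms}
Two prepared hyperbolic structures with linear part $\Pi_0$ are isomorphic up to multiplication by a nonvanishing function if and only if their holonomies are related by a composition of the following operations: inversion of $h_+$ or of $h_-$; the operation $J$; conjugation by a germ of diffeomorphism of $(B,0)$ preserving $\{c\ge0\}$.
\end{thm}

For $n-q=1$, Theorem \ref{thm:forms} concerns Pfaffian equations with an isolated singularity. Their smooth classification was studied by Moussu \cite{Moussu83}, and we claim no novelty for that case of Theorem \ref{thm:forms}.

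Zeiser asked whether his theorem holds in higher codimension \cite[Question 1]{Zeiser}. The answer is negative.

\begin{cor}\label{cor:uni}
A prepared hyperbolic structure is unimodular if and only if $h_+$ and $h_-$ preserve a common germ of volume form on $B$. For every $l\ge1$ and every codimension $n-q\ge2$, there is a unimodular structure of signature $(2,l)$ which is not even topologically linearizable.
\end{cor}

Weinstein's examples form a family $\pi_\zeta$ indexed by the vector fields $\zeta$ on $\bbR$ which vanish on $\{c\le0\}$; we recall them in Section \ref{sec:cor}. M\u{a}rcu\c{t} and Zeiser \cite[Section 3.4]{MZ} asked whether they represent all Poisson singularities with linear part $\mathfrak{sl}_2(\bbR)$, and when two of them are isomorphic.

\begin{cor}\label{cor:sl2}
Germs of Poisson structures on $\bbR^3$ with linear part $\mathfrak{sl}_2(\bbR)$ are classified by the elements of $\cH_+$ (with $m=0$), up to inversion and conjugation in $\cH_+$. The germs $\pi_{\zeta_1}$ and $\pi_{\zeta_2}$ are isomorphic if and only if $\zeta_2=\pm\phi_*\zeta_1$ for some $\phi\in\cH_+$. Some germs are not isomorphic to any $\pi_\zeta$.
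\end{cor}

The idea of the proof is to cover the complement of $\Sigma$ by three charts, in which a flat perturbation of the singular foliation extends to a \emph{regular} foliation. This replaces the equivariant Sternberg--Chen theorem used in \cite{Zung} by ordinary holonomy transport. The slices which define $h$ come from \cite{Zung}. The set $\{u=0\}\cup\{v=0\}$ plays a role similar to that of the ``cohomological skeleton'' in \cite{MZ}. The leafwise volume is adjusted by Moser's method \cite{Moser}.

Section \ref{sec:nf} contains a normal form and the proof of Theorem \ref{thm:lin}. Theorems \ref{thm:main} and \ref{thm:forms} are proved in Section \ref{sec:class}, using one lemma on Taylor series. That lemma is proved in Section \ref{sec:formal}, together with statement 1) above. Section \ref{sec:cor} treats the corollaries, and Section \ref{sec:rem} contains some remarks.

\section{Normal form and proof of Theorem \ref{thm:lin}}\label{sec:nf}

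\subsection{Step 1: Three charts}
Put $S=\{u=0\}\cup\{v=0\}$, $\xi=u/|u|$ and $\eta=v/|v|$. In each chart, $b=F$ is part of the coordinates.

\underline{Chart $(+)$}. On $\{Q>0\}$ put $w=v/\sqrt{2Q}$, so that
$$u=\sqrt{2c(1+|w|^2)}\,\xi,\qquad v=\sqrt{2c}\,w .$$
The coordinates $(\xi,w,b)$ identify the sector $U_+=\{Q>0,\ |w|\le3\}$ with $P_+\times\{c>0\}$, where $P_+=S^{k-1}\times\{|w|\le3\}$. Put $\delta=c$.

\underline{Chart $(-)$}. Exchanging $u$ and $v$ gives $U_-\cong P_-\times\{c<0\}$, with $\delta=-c$.

\underline{Chart $(0)$}. Outside $S$ put $\rho=|u||v|$, so that
$$|u|^2=\sqrt{c^2+\rho^2}+c,\qquad |v|^2=\sqrt{c^2+\rho^2}-c .$$
The coordinates $(\xi,\eta,\rho,b)$ identify the complement of $S$ with the part $\{\rho>0\}$ of $P_0\times B$, where $P_0=K\times\bbR$ and $K=S^{k-1}\times S^{l-1}$. Put $\delta=\rho$.

Neighborhoods of $O$ correspond to the parts $\{\delta>0\}$ of neighborhoods of the compact sets $P_\pm\times\{0\}$ and $K\times\{0\}\times\{0\}$. On $U_\pm$, $\delta$ is comparable to $|x|^2$. In chart $(0)$, for $|x|\le1$, we have $\operatorname{dist}(\cdot,S)^2\le\delta\le\operatorname{dist}(\cdot,S)$.

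Call a function {\bf moderate} if each of its derivatives (of order $\geq0$) is $O(\delta^{-j})$ for some $j$, and {\bf negligible} if each is $O(\delta^j)$ for all $j$. The formulas show that the three charts and their inverses are moderate. This has the following consequences.

(F1) A tensor is negligible in a chart if and only if it is negligible in the coordinates $(x,y)$. It remains so after multiplication by a moderate function.

(F2) In chart coordinates, a tensor is negligible if and only if its extension by zero to $\{\delta\le0\}$ is smooth.

(F3) A tensor flat along $\Sigma$ is negligible on $U_\pm$. A negligible tensor on $U_\pm$ which vanishes for $|w|\ge2$ extends by zero to a smooth tensor on $\bbR^n$, flat along $\Sigma$. In chart $(0)$, the negligible tensors are the restrictions of the smooth tensors flat along $S$.

(F4) If a map $g$ changes only the coordinate $b$, by a negligible amount, then $g-\id$ is also negligible in the coordinates $(x,y)$.

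For (F4), let $\Psi$ be the inverse of the chart and $g_t=\id+t(g-\id)$. Then $\delta\circ g_t$ is comparable to $\delta$, and $\Psi\circ g-\Psi=\int_0^1d\Psi(g_t)(g-\id)\,dt$ is negligible.

In each chart, let $\nu$ be the standard volume form of the $q$-manifold $P_\pm$ or $P_0$, and let $\Lambda$ be the dual $q$-vector field. Write $dx_1\wedge\dots\wedge dx_N=\tau\,dc\wedge\nu$. Then $\tau$ and $\tau^{-1}$ are moderate, and
\begin{equation}
\Pi_0=\tau^{-1}\Lambda .
\end{equation}

Let $\Pi$ be prepared, with foliation $\cF$. On $U_+$ the tensor $\tau\Pi-\Lambda$ is negligible. By (F2), $\cF$ extends to a smooth regular foliation of a neighborhood of $P_+\times\{0\}$ in $P_+\times B$. This extension is transverse to the fibers $\{p\}\times B$, and is given by $b=\mathrm{const}$ on $\{c\le0\}$. When $k=2$, $h_+$ is its holonomy along the circle $\{w=0,\ b=0\}$. Thus $h_+$ is well defined and belongs to $\cH_+$. Likewise $h_-\in\cH_-$.

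\subsection{Step 2: Models}
Let $Z_\pm(t,b)$ be smooth vector fields on $(B,0)$ which are $2\pi$-periodic in $t$ and vanish on $\{\pm c\le0\}$. We require $Z_+=0$ unless $k=2$, and $Z_-=0$ unless $l=2$. Write $\theta=\arg u$ if $k=2$ and $\vartheta=\arg v$ if $l=2$; terms involving an undefined angle are to be omitted.

Let $E=\sum x_j\partial_{x_j}$. On $\{Q>0\}$, lift $Z_+(\theta,F)$ to a vector field $\tilde Z_+$ by replacing $\partial_c$ with $E/2Q$. Lift $Z_-(\vartheta,F)$ to $\tilde Z_-$ on $\{Q<0\}$ in the same way. Generalizing the examples in 3), we put
\begin{equation}\label{eq:model}
\Pi_Z=\Pi_0+\tilde Z_+\wedge i_{d\theta}\Pi_0+\tilde Z_-\wedge i_{d\vartheta}\Pi_0 ,
\end{equation}
where the last two terms are extended by zero. Since $|u|^2\ge2Q$, all derivatives of the second term are $O(Q^j)$ for every $j$, and similarly for the third. So $\Pi_Z$ is smooth, and $\Pi_Z-\Pi_0$ is flat along $C\supset\Sigma$.

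In each chart we have $\Pi_Z=\tau^{-1}\Lambda_Z$, where $\Lambda_Z$ is obtained from $\Lambda$ by the substitutions
$$\partial_\theta\mapsto\partial_\theta+Z_+,\qquad \partial_\vartheta\mapsto\partial_\vartheta+Z_- .$$
Indeed, $\tilde Z_\pm=Z_\pm$ in chart $(\pm)$. In chart $(0)$ the difference is a multiple of $\partial_\rho$, which does not contribute to \eqref{eq:model}, and $Z_+\wedge Z_-=0$. As $[Z_+,Z_-]=0$ too, $\Pi_Z$ is a prepared Nambu structure. Its foliation $\cF_Z$ is tangent to the fields $\partial_{w_i}$ in charts $(\pm)$ and to $\partial_\rho$ in chart $(0)$. Its leafwise volume form is $\tau\nu$.

Let $H_\pm^t\in\cH_\pm$ be the flow of $Z_\pm$ from time $0$ to time $t$. The holonomy of $\Pi_Z$ is $h_\pm=H_\pm^{2\pi}$. Every admissible pair arises in this way. To see it, choose $\chi_0:[0,2\pi]\to[0,1]$ smooth, equal to 0 near $0$ and to 1 near $2\pi$, and put
$$H^t_\pm=\id+\chi_0(t)(h_\pm-\id),\qquad Z_\pm=\partial_tH_\pm^t\circ(H_\pm^t)^{-1}.$$
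This proves Theorem \ref{thm:main} a).

The groups $\cH_+$ and $\cH_-$ commute. Near each point of $C\setminus\Sigma$, the foliation $\cF_Z$ is therefore defined by the submersion
\begin{equation}\label{eq:G}
G=(H_+^\theta H_-^\vartheta)^{-1}\circ F,
\end{equation}
which depends on a determination of the angles. The difference $G-F$ is flat along $C$. Let $L$ be a component of $\{Q=0,\ y=0,\ x\neq0\}$; it is a leaf. Continuation along a loop in $L$ on which $(\theta,\vartheta)$ increases by $2\pi(a_+,a_-)$ has the effect
\begin{equation}\label{eq:mon}
G\longmapsto h_+^{-a_+}h_-^{-a_-}\circ G .
\end{equation}

The next three steps prove the following normal form.

\begin{prop}\label{prop:nf}
If $\Pi$ is prepared and has the same holonomy as $\Pi_Z$, then $\Phi_*\Pi=\Pi_Z$ for a diffeomorphism $\Phi$ such that $\Phi-\id$ is flat along $\Sigma$.
\end{prop}

\subsection{Step 3: The foliation in the sectors}
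Consider the extensions of $\cF$ and $\cF_Z$ near $P_+\times\{0\}$. Choose a base point in each component of $P_+$, taking $(\xi,w)=((1,0),0)$ if $k=2$. For a path $\gamma$ from a base point to $p\in P_+$, let $T_\gamma$ and $T^Z_\gamma$ be the holonomy transports of the two foliations between the fibers.

The germ $g_p=T^Z_\gamma\circ T_\gamma^{-1}$ does not depend on $\gamma$. Indeed, if $k\neq2$ the components of $P_+$ are simply connected. If $k=2$, both foliations have holonomy $h_+$ along the generator of $\pi_1(P_+)$. Since $P_+$ is compact, $(p,b)\mapsto(p,g_p(b))$ is a diffeomorphism near $P_+\times\{0\}$. It sends $\cF$ to $\cF_Z$ and is the identity on $\{c\le0\}$.

Choose a smooth function $\chi(w)$ equal to 1 for $|w|\le1$ and to 0 for $|w|\ge2$. By (F2)--(F4), the map
$$(p,b)\mapsto\big(p,\ b+\chi(w)(g_p(b)-b)\big),$$
extended by the identity outside $U_+$, is smooth on $\bbR^n$ and differs from the identity by a map flat along $\Sigma$. In particular it is a local diffeomorphism. We apply it to $\Pi$, and do the same in the disjoint sector $U_-$. Now $\Pi$ is still prepared, and $\cF=\cF_Z$ on the two sectors $\{|w|<1\}$. Their union is a neighborhood of $S\setminus\Sigma$.

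\subsection{Step 4: The foliation between the sectors}
Put $f=\langle\Pi,\Pi_Z\rangle/|\Pi_Z|^2$, using the Euclidean scalar product. Since $|\Pi_Z|$ is comparable to $|x|$, the function $f-1$ is smooth and flat along $\Sigma$. The tensor $\Pi/f-\Pi_Z$ is flat along $\Sigma$ and vanishes near $S\setminus\Sigma$, so it is flat along $S$. Hence $\tau\Pi/f-\Lambda_Z$ is negligible in chart $(0)$.

The tensor $\Lambda_Z$ is smooth across $\rho=0$. By (F2), $\cF$ extends to a smooth regular foliation near $K\times\{0\}\times\{0\}$ in $P_0\times B$. It is transverse to the fibers $\{p\}\times B$ and equals $\cF_Z$ on $\{\rho\le0\}$.

Let $Y$ be the vector field tangent to these fibers such that $\partial_\rho+Y$ is tangent to $\cF$. It vanishes for $\rho\le0$. Let $g(\xi,\eta,\rho,b)$ be the image of $(\xi,\eta,0,b)$ under the time $\rho$ flow of $\partial_\rho+Y$. The diffeomorphism $g$ changes only $b$, and is the identity for $\rho\le0$.

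Both $g^{-1}(\cF)$ and $\cF_Z$ are tangent to $\partial_\rho$, so both are invariant under translations in $\rho$. They agree for $\rho\le0$, hence everywhere. By (F2)--(F4), $g$ defines a diffeomorphism of $(\bbR^n,O)$ with $g-\id$ flat along $S$. After applying $g^{-1}$, the structure $\Pi$ is prepared and $\cF=\cF_Z$ outside $S$, hence outside $\Sigma$ by continuity.

\subsection{Step 5: The volume form}
We now have $\Pi=\Pi_Z/(1+s)$, where $s$ is flat along $\Sigma$. Let $\dv$ denote the leafwise divergence with respect to the volume form $\nu_Z=\tau\nu$ of $\Pi_Z$. We will solve $\dv X=s$ with $X$ tangent to $\cF_Z$ and flat along $\Sigma$.

The coordinates of $P_\pm$ or $P_0$ are local coordinates on the leaves, and $\partial_{w_1}$, $\partial_\rho$ are tangent to the leaves. Therefore
$$\dv(a\,\partial_{w_1})=\tau^{-1}\partial_{w_1}(\tau a),\qquad \dv(a\,\partial_\rho)=\tau^{-1}\partial_\rho(\tau a).$$
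The coordinate $w_1$ exists in both sectors because $k,l\geq1$. In chart $(\pm)$ put
$$X_\pm=\chi(w)\,\tau^{-1}\Big(\int_0^{w_1}\tau s\,dw_1\Big)\partial_{w_1}.$$
By (F1) and (F3), these fields extend by zero to smooth fields flat along $\Sigma$. The function $s_0=s-\dv(X_++X_-)$ is flat along $\Sigma$ and vanishes on both sectors $\{|w|<1\}$. So it is flat along $S$, and the same is true of
$$X_0=\tau^{-1}\Big(\int_0^\rho\tau s_0\,d\rho\Big)\partial_\rho .$$
The field $X=X_++X_-+X_0$ solves our equation.

Let $\Phi_t$ be the flow of $X_t=-X/(1+ts)$. It is defined near $O$ for $0\le t\le1$, it preserves the leaves, and $\Phi_t-\id$ is flat along $\Sigma$. The leafwise forms $\nu_t=(1+ts)\nu_Z$ satisfy $\mathcal L_{X_t}\nu_t=-s\nu_Z=-\partial_t\nu_t$. Thus $\Phi_1^*\nu_1=\nu_Z$, that is, $\Phi_1^*\Pi=\Pi_Z$. Proposition \ref{prop:nf} is proved.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
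Proposition \ref{prop:nf} with $Z=0$ shows that ii) implies i). Clearly i) implies iii) and iv). Each of iii) and iv) implies that the regular leaves near $O$ have trivial holonomy groups. We may assume $\Pi=\Pi_Z$ by Proposition \ref{prop:nf}. By \eqref{eq:mon}, the holonomy group of $L$ is generated by $h_+$ and $h_-$, in any ball around $O$. So ii) follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:forms}}\label{sec:class}

\subsection{Step 1: Equivalent holonomies give isomorphic structures}
By Proposition \ref{prop:nf}, prepared structures with equal holonomies are isomorphic. This settles the case $k\neq2$, so assume $k=2$. It suffices to realize each operation on holonomies by a change of coordinates.

A linear map $A$ of $\bbR^N$ with $Q\circ A=\epsilon Q$, $\epsilon\ne0$, satisfies
\begin{equation}\label{eq:A}
A_*\Pi_0=\epsilon^{-1}(\det A)\,\Pi_0 .
\end{equation}
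Write $\bar u=(u_1,-u_2)$. If $l=2$, take the map $(u,v)\mapsto(v,\bar u)$. If $l\ne2$, take $(u,v)\mapsto(\bar u,-v_1,v_2,\dots,v_l)$. In both cases the map preserves $\Pi_0$ and changes $h$ into $J(h)$. The reflections in $u_2$ and (if $l=2$) in $v_2$ change the sign of $\Pi_0$, and invert $h_+$ and $h_-$ respectively.

Next let $\phi$ preserve $\{c\ge0\}$. Write $\phi(b)=(c\,r(b),\psi(b))$ with $r$ smooth and positive, and put
$$\Phi(x,y)=\big(\sqrt{r\circ F}\;x,\ \psi\circ F\big).$$
This local diffeomorphism satisfies $F\circ\Phi=\phi\circ F$ and preserves the slices and the angles. So it conjugates the return maps by $\phi$. On each leaf of $\Pi_0$ it acts as a constant dilation in $x$ and a translation in $y$. By \eqref{eq:A}, $\Phi_*\Pi_0=f\Pi_0$ with $f\circ\Phi=(r\circ F)^{(q-1)/2}$.

Thus $f^{-1}\Phi_*\Pi$ is prepared, with holonomy $\phi h\phi^{-1}$. If $\phi\in\cG$, then $f-1$ is flat along $\Sigma$, and $\Phi_*\Pi$ itself is prepared. This proves the ``if'' parts of both theorems.

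\subsection{Step 2: Isomorphisms conjugate the holonomies}
For the converse we may work with models. Suppose that $\Phi_*\Pi_Z=f\Pi_{Z'}$ with $f$ nonvanishing. Then $\Phi$ preserves $\Sigma$. Let $A$ be the map induced by $d\Phi(O)$ on $\bbR^n/\Sigma=\bbR^N$. Comparing linear parts gives $Q\circ A=\epsilon Q$ for some $\epsilon\ne0$.

We claim that $\Phi$ preserves $C$. On $\{Q>0\}$ we have $Z'_+=O(Q^2)$ and $|d\theta|\le(2Q)^{-1/2}$, and similarly on $\{Q<0\}$. So every vector $V$ tangent to $\cF_{Z'}$ satisfies
$$|dQ(V)|\le\mathrm{const}\cdot|Q|\,|V| .$$
For $(x,y)\in C\setminus\Sigma$, the smooth curve $t\mapsto\Phi(tx,y)$, $0\le t\le1$, starts on $\Sigma$ and is tangent to $\cF_{Z'}$ for $t>0$. By Gronwall's inequality, $Q$ vanishes on it. The same argument applies to $\Phi^{-1}$, and the claim follows. Consequently $Q\circ\Phi$ has constant sign on each component of the complement of $C$ in a small ball. Along rays from $O$ we see that this is the sign of $\epsilon Q$.

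Choose $p\in L$ close to $O$. The function $y$ is constant on the leaves contained in $C$, and $\Phi(L)$ accumulates at $O$, so $F(\Phi(p))=0$. Let $G$ and $G'$ be the submersions \eqref{eq:G} of the two models, near $p$ and $\Phi(p)$. Then
\begin{equation}\label{eq:phi}
G'\circ\Phi=\phi\circ G
\end{equation}
for a germ of diffeomorphism $\phi$ of $(B,0)$, which maps $\{c\ge0\}$ to $\{\epsilon c\ge0\}$. Both sides are first integrals, so this relation persists under continuation along paths in $L$. If a loop $\gamma$ in $L$ has winding numbers $a=(a_+,a_-)$, and $\Phi\circ\gamma$ has winding numbers $a'$, then \eqref{eq:mon} gives
\begin{equation}\label{eq:conj}
\phi\,h_+^{a_+}h_-^{a_-}\,\phi^{-1}=(h'_+)^{a'_+}(h'_-)^{a'_-}.
\end{equation}

The loops $t^{-1}\Phi(t\gamma)$ lie in $C\setminus\Sigma$ and tend to $A\gamma$ as $t\to0$. So $a'$ is also the pair of winding numbers of $A\gamma$. By polar decomposition, $A$ can be deformed to an orthogonal matrix through linear maps which multiply $Q$ by nonzero constants. This matrix has the form $(u,v)\mapsto(A_1u,A_2v)$ if $\epsilon>0$. It has the form $(u,v)\mapsto(A_1v,A_2u)$ if $\epsilon<0$, which requires $l=2$. Put $e_i=\det A_i=\pm1$. Omitting the second entries when $l\neq2$, we obtain
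\begin{equation}\label{eq:wind}
a'=(e_1a_+,\,e_2a_-)\ \text{ if }\epsilon>0,\qquad a'=(e_1a_-,\,e_2a_+)\ \text{ if }\epsilon<0 .
\end{equation}
In both cases $e_1e_2$ is the sign of $\det A$. Formulas \eqref{eq:conj} and \eqref{eq:wind} prove Theorem \ref{thm:forms}: the conjugating germ is $\phi$ if $\epsilon>0$, and $\phi\iota$ if $\epsilon<0$.

\subsection{Step 3: The constraint imposed by the volume}
Now suppose that $f=1$. We use the following lemma, proved in Section \ref{sec:formal}.

\begin{lemma}\label{lem:rigid}
Let $\Phi$ be an isomorphism between two prepared structures, and let $A$ and $\epsilon$ be as above. Then $\epsilon=\det A=\pm1$, and $R=Q\circ\Phi-\epsilon Q$ is flat along $\Sigma$.
\end{lemma}

A relation of the form \eqref{eq:phi} holds near every point of $C\setminus\Sigma$ close to $O$. Recall that $G-F$ and $G'-F$ are flat along $C$. Hence $R$ is locally a function of $F$, up to a function flat along $C$. Near $p$, this function of $F$ is $(c\circ\phi-\epsilon c)\circ F$.

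In chart $(0)$, the derivatives $\partial_c^jR|_{c=0}$ are therefore independent of $\rho$. They tend to zero as $\rho\to0$, because $R$ is flat along $\Sigma$, the chart is moderate, and $|x|^2=2\rho$ on $C$. So they vanish, and $c\circ\phi-\epsilon c$ is flat along $\{c=0\}$. This means that $\phi\in\cG$ if $\epsilon=1$, and $\phi\iota\in\cG$ if $\epsilon=-1$.

If $l\ne2$, then $\epsilon=1$ and $h_+'=\phi h_+^{\pm1}\phi^{-1}$, as required. If $l=2$, we also use $e_1e_2=\epsilon$. For $\epsilon=1$ it gives $a'=\pm a$, so $h'$ is the conjugate of $h$ or $J^2(h)$ by $\phi$. For $\epsilon=-1$ it gives $a'=\pm(a_-,-a_+)$, so $h'$ is the conjugate of $J(h)$ or $J^3(h)$ by $\phi\iota$. Theorem \ref{thm:main} is proved.

\section{Formal linearization and formal automorphisms}\label{sec:formal}

Formal linearization is stated in \cite{DZ} at the point $O$, and it is observed in \cite{Zung} that the argument works along $\Sigma$. Since we rely on the latter version, we include a proof, which starts from the decomposition found in \cite{DZ}. We then prove Lemma \ref{lem:rigid}.

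Give $x_j$ weight $1$, $\partial_{x_j}$ weight $-1$, and $y_i,\partial_{y_i}$ weight $0$. Then $\Pi_0$ has weight $1-q$. In this section forms involve only the $dx_j$, and $d$ and $\dv$ are taken in $x$, with $y$ as a parameter. Put $\Pi_\alpha=i_\alpha(\partial_{x_1}\wedge\dots\wedge\partial_{x_N})$. If $X=X'+\sum\varphi_i\partial_{y_i}$, where $X'$ has only $\partial_x$ components, then
\begin{equation}\label{eq:Lie}
\mathcal L_X\Pi_0=\Pi_{d(X'Q)-(\dv X')dQ}-\sum_i\partial_{y_i}\wedge i_{d\varphi_i}\Pi_0 .
\end{equation}
In particular $\mathcal L_{Q^jE}\Pi_0=(1-q)Q^j\Pi_0$. We need three classical facts.

(A1) (Division lemma \cite{deRham}.) Suppose that the coefficients of $\alpha=\sum \alpha_jdx_j$ are part of a coordinate system. Then every form $\gamma$ of degree less than $N$ with $\alpha\wedge\gamma=0$ is divisible by $\alpha$. This holds for smooth forms, and for polynomial forms when $\alpha=dQ$.

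(A2) A polynomial 1-form $\gamma$ with $dQ\wedge d\gamma=0$ can be written as $d\varphi+\psi\,dQ$. Indeed, $d\gamma=dQ\wedge\gamma_1$ by (A1), and then $dQ\wedge d\gamma_1=0$. By induction on the degree, $\gamma_1=d\varphi_1+\psi_1dQ$. So $\gamma+\varphi_1dQ$ is closed.

(A3) We have $\bbR[x]=\bbR[Q]\oplus\{\dv V: V\text{ polynomial},\ VQ=0\}$. Indeed, by (A1) such fields $V$ are the polynomial combinations of the linear fields of $\mathfrak{so}(k,l)$. So the second summand is $\mathfrak{so}(k,l)\cdot\bbR[x]$. By semisimplicity it is complementary to the space of invariants $\bbR[Q]$.

In each degree the polynomial solutions can be chosen linearly in the data, so smooth dependence on $y$ is preserved.

\begin{proof}[Proof of statement 1)]
Let $\Pi$ have linear part $\Pi_0$, and let $\Pi_\alpha$ be its component which contains no $\partial_{y_i}$. The coefficients of $\alpha$, together with $y$, are coordinates near $O$. Where $\alpha\neq0$, decomposability gives
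\begin{equation}\label{eq:dec}
\Pi=i_\alpha(D_1\wedge\dots\wedge D_N),\qquad D_j=\partial_{x_j}+\sum_i\beta^i_j\,\partial_{y_i},
\end{equation}
with 1-forms $\beta^i=\sum\beta^i_jdx_j$ determined modulo $\alpha$. Up to sign, the coefficients of $\alpha\wedge\beta^i$ are coefficients of $\Pi$, so they are smooth. By (A1) we can choose the $\beta^i$ smooth, and then \eqref{eq:dec} holds everywhere.

The zero set of $\Pi$ is thus the submanifold $\{\alpha=0\}$, which we straighten to $\Sigma$. Put $D\gamma=d\gamma+\sum_i\beta^i\wedge\partial_{y_i}\gamma$. Involutivity reads
\begin{equation}\label{eq:int}
\alpha\wedge D\alpha=0,\qquad \alpha\wedge D\beta^i=0 .
\end{equation}
The part $\alpha^{(1)}$ of $\alpha$ which is linear in $x$ satisfies $\alpha^{(1)}\wedge d\alpha^{(1)}=0$. For fixed $y$ it takes all covector values, while $d\alpha^{(1)}$ is constant. Since $N\ge3$, this forces $d\alpha^{(1)}=0$. So $\alpha^{(1)}=dQ_y$ for a family of quadratic forms with $Q_0=Q$. A linear change of $x$ depending on $y$ makes $\alpha^{(1)}$ a positive multiple of $dQ$. As $q\ge2$, a dilation depending on $y$ makes it equal to $dQ$.

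Fix a small ball in $\Sigma$. All further changes of coordinates will fix it pointwise. By a partition of unity, \eqref{eq:dec} is available near the whole ball at each stage.

Suppose that $\Pi-\Pi_0$ has only terms of weight at least $1-q+e$, where $e\ge1$. Then $\alpha=dQ+\hat\alpha+O(|x|^{e+2})$, where the coefficients of $\hat\alpha$ have degree $e+1$. Also $\alpha\wedge\beta^i=O(|x|^e)$. If the leading term of $\beta^i$ has degree less than $e-1$, it is a multiple of $dQ$ by (A1), and we remove it by subtracting a multiple of $\alpha$. So we may assume $\beta^i=\hat\beta^i+O(|x|^e)$, where the coefficients of $\hat\beta^i$ have degree $e-1$. The term of weight $1-q+e$ in $\Pi$ is then
$$\hat\Pi=\Pi_{\hat\alpha}+\sum_i\partial_{y_i}\wedge i_{\hat\beta^i}\Pi_0 .$$

The lowest terms of \eqref{eq:int} give $dQ\wedge d\hat\alpha=0$ and $dQ\wedge d\hat\beta^i=0$. By (A2), $\hat\alpha\equiv d\varphi$ and $\hat\beta^i\equiv-d\varphi_i$ modulo $dQ$. Choose $X'$ of weight $e$ with $X'Q=\varphi$, and put $X=X'+\sum\varphi_i\partial_{y_i}$. By \eqref{eq:Lie}, $\hat\Pi-\mathcal L_X\Pi_0$ is a multiple of $\Pi_0$ by a polynomial in $x$. By (A3), we can remove it by adding to $X'$ a field $V$ with $VQ=0$ and a field $\kappa(y)Q^jE$.

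Thus $\hat\Pi=\mathcal L_X\Pi_0$ with $X$ of weight $e$. Pulling $\Pi$ back by the time $-1$ flow of $X$ increases $e$. The compositions of these flows converge as formal series in $x$ with coefficients smooth in $y$. Borel's lemma then gives the required coordinates.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Write $\Phi(x,y)=(A(y)x+O(|x|^2),\ \psi(y)+O(|x|))$. Comparing the terms of lowest weight shows that $\Phi_0(x,y)=(A(y)x,\psi(y))$ preserves $\Pi_0$. This means that $Q\circ A(y)=\det A(y)\cdot Q$. Taking discriminants gives $(\det A)^2=(\det A)^N$, so $\det A(y)=\epsilon=\pm1$. After composing with $\Phi_0^{-1}$, we may assume $\Phi_0=\id$.

Suppose that $\Phi=(x+O(|x|^{e+1}),\ y+O(|x|^e))$ with $e\ge1$. The leading terms of $\Phi-\id$ form a vector field $X$ of weight $e$. Both structures are prepared, so $\mathcal L_X\Pi_0=0$. By \eqref{eq:Lie}, $d(X'Q)=(\dv X')\,dQ$, and $X'Q$ is $\mathfrak{so}(k,l)$-invariant. It vanishes if $e$ is odd, and equals $2\kappa(y)Q^{j+1}$ if $e=2j$. In the latter case $V=X'-\kappa Q^jE$ satisfies
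$$VQ=0,\qquad \dv V=(2-N)\kappa\,Q^j,$$
so $\kappa=0$ by (A3).

Hence the flow of $X$ preserves both $\Pi_0$ and $Q$. Replacing $\Phi$ by $\exp(-X)\circ\Phi$ increases $e$ and does not change $Q\circ\Phi$. It follows that $Q\circ\Phi-Q=O(|x|^{e+2})$ for every $e$.
\end{proof}

\section{Unimodular structures and Poisson structures}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:uni}]
We may assume $\Pi=\Pi_Z$. If $i_\Pi\mu$ is closed, then near a point of $L$ it equals $G^*\Omega$ for a germ of volume form $\Omega$ on $B$. By \eqref{eq:mon}, $h_+$ and $h_-$ preserve $\Omega$.

Conversely, let $\Omega=\lambda(b)\,db$ be invariant, and write $(H^t_\pm)_*\Omega=\lambda_\pm(t,b)\,db$. The functions $\lambda_\pm$ are $2\pi$-periodic in $t$ and equal $\lambda$ on $\{\pm c\le0\}$. By the estimate used for \eqref{eq:model},
$$\mu=\big(\lambda_+(\theta,F)+\lambda_-(\vartheta,F)-\lambda(F)\big)\,dx\wedge dy$$
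is a smooth volume form. In chart $(0)$, for $c\ne0$, the forms $i_{\Pi_Z}\mu$ and $G^*\Omega$ have the same kernel, and up to sign the same restriction to the fibers $\{p\}\times B$. So they agree up to sign, and $i_{\Pi_Z}\mu$ is closed on a dense set, hence everywhere.

For $m\ge1$, take $h_-=\id$ and $h_+(c,y)=(c,\,y_1+e^{-1/c},\,y_2,\dots,y_m)$ for $c>0$. This holonomy is nontrivial and preserves $db$. The last assertion now follows from Theorem \ref{thm:main} a) and Theorem \ref{thm:lin}.
\end{proof}

For $m=0$, a germ which fixes $0$ and preserves a volume form is the identity. This recovers the hyperbolic case of Zeiser's theorem.

\begin{proof}[Proof of Corollary \ref{cor:sl2}]
The first assertion is Theorem \ref{thm:main} with $(k,l,m)=(2,1,0)$, since any $\phi\in\cG$ may be replaced by the identity on $\{c\le0\}$. Weinstein's structure $\pi_\zeta$ is the model \eqref{eq:model} with $Z_+=\zeta$ independent of $t$. Its holonomy is the time $2\pi$ map $h$ of $\zeta$.

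The second assertion follows from the classical fact that $h$ determines $\zeta$ (cf.\ \cite{Kopell}). We recall the reason. The zeros of $\zeta$ are the fixed points of $h$. Let $I$ be an interval without fixed points, with a fixed endpoint $a$. If $H^t$ is the flow of $\zeta$, then
$$\frac{h(c)-c}{\zeta(c)}=\int_0^{2\pi}(H^t)'(c)\,dt\longrightarrow\int_0^{2\pi}h'(a)^{t/2\pi}dt\qquad(c\to a,\ c\in I).$$
So the ratio of two fields with the same time $2\pi$ map tends to 1 at $a$. It is invariant under $h$, hence equal to 1 on $I$.

For the last assertion we need a germ $h\in\cH_+$ which does not embed in a smooth flow, a property invariant under conjugation and inversion. Such germs are known \cite{Sergeraert}, and the following standard construction gives one. Let $h_0$ be the time $2\pi$ map of $\zeta=e^{-1/c}\sin(1/c)\,\partial_c$, extended by zero to $c\le0$. In each interval $I_j$ between consecutive positive zeros, choose a fundamental interval $\Delta_j$ of $h_0$. Choose $\psi\in\cH_+$ which is the identity outside the $\Delta_j$ and near their endpoints, but not on the whole of any $\Delta_j$. Put $h=h_0\psi$.

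Suppose that $h$ is the time $2\pi$ map of a smooth field $\zeta_1$, and let $j$ be large. By the previous argument, $\zeta_1=\zeta$ near both ends of $I_j$. Iterating $h$ from the repelling end gives $\zeta_1=\zeta$ on $\Delta_j$. Iterating $h^{-1}$ from the attracting end gives $\zeta_1=\zeta$ on $h_0(\Delta_j)$. Hence $\psi$ preserves $\zeta$ on $\Delta_j$. Since it fixes the endpoints, it is the identity on $\Delta_j$, a contradiction.
\end{proof}

\section{Final remarks}\label{sec:rem}

When the holonomy is trivial, the foliation determines the tensor up to isomorphism. This fails in general, so Theorems \ref{thm:main} and \ref{thm:forms} give different classifications. Take $(k,l,m)=(2,1,0)$ and $h_+(c)=c+e^{-1/c}$. For $s>0$, the dilation $x\mapsto sx$ sends $s^{-1}\Pi$ to a prepared structure with holonomy $c+s^2e^{-s^2/c}$. The limit of $c\log|h_+(c)-c|$ as $c\to0^+$ is unchanged by inversion and by conjugation in $\cG$, and here it equals $-s^2$. So the positive multiples of $\Pi$ are pairwise non-isomorphic, although they have the same leaves and are all formally linearizable.

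By Weinstein's splitting theorem \cite{Weinstein}, Corollary \ref{cor:sl2} also classifies Poisson structures of any dimension near a point whose isotropy Lie algebra is $\mathfrak{sl}_2(\bbR)$.

Degenerate linear parts, and Poisson structures of rank greater than 2 with linear part $\mathfrak{sl}_2(\bbR)\oplus\bbR^m$, are not covered by our results. In the degenerate case the topology of the leaves may change with $y$, and the three charts of Section \ref{sec:nf} are no longer available.

\end{document}
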